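\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=2.5cm,top=3cm,right=3cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\DeclareMathOperator{\fas}{fas}
\DeclareMathOperator{\minrec}{minrec}
\newcommand{\reach}{\overset{*}{\to}}

\begin{document}
\title{A direct reduction from the feedback arc set problem to the minimum recurrent configuration problem of Chip-firing game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perrot and Pham proved that two problems are NP-hard on simple Eulerian digraphs: finding the least number of chips in a recurrent configuration of the Chip-firing game (MINREC), and finding the least size of a feedback arc set (MINFAS). We give a short proof of both results. Each arc of an arbitrary digraph is completed to a cycle of length five through a common sink. The optimum of MINREC on the resulting Eulerian digraph equals the optimum of MINFAS on the original one, and this can be checked from the definition of recurrence. The only result we assume is Karp's theorem that MINFAS is NP-hard on general digraphs.

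\medskip
\noindent\textbf{Keywords.} Chip-firing game, Sandpile model, recurrent configuration, feedback arc set, Eulerian digraph, NP-hardness.
\end{abstract}

\section{Introduction}

A set of arcs that meets every directed cycle of a digraph is a \emph{feedback arc set}, and the MINFAS problem asks for the least size of such a set. Karp \cite{Kar72} showed that this problem is NP-hard. It stays NP-hard on Eulerian digraphs. This is due to Flier \cite{Fli11} when parallel arcs are allowed, and to Perrot and Pham \cite{PP15} for simple digraphs.

In the Chip-firing game \cite{BLS91,BL92}, a vertex that holds enough chips may fire, sending one chip along each of its out-going arcs. Suppose that one vertex is a sink, which absorbs chips. The \emph{recurrent configurations} \cite{Dha90,HLMPPW08} are then the stable configurations that can be reached from every configuration by adding chips and firing. The MINREC problem asks how few chips a recurrent configuration can have. The main theorem of \cite{PP15} says that MINREC is NP-hard, even on simple Eulerian digraphs.

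The proof in \cite{PP15} has two stages. The first reduces MINFAS to its Eulerian case, by iterating an operation on acyclic arc sets called cut-stretch. The second relates acyclic arc sets to recurrent configurations through firing graphs. It depends on Dhar's burning algorithm, and through it on the uniqueness of stabilization and on the sandpile group. Later work has revisited the second stage. Kiss and T\'othm\'er\'esz \cite{KT15} gave a short proof of its analogue for non-terminating games without a sink, and they quote the first stage to obtain hardness. K\'alm\'an and T\'othm\'er\'esz \cite{KT23} derived the corresponding formula for parking functions from root polytopes. We know of no earlier proof of the main theorem that avoids the two stages.

Here we use a single reduction and no theorem about Chip-firing. As in \cite{PP15}, a digraph is made Eulerian by joining it to a new vertex $s$ with paths of length two. In that paper the paths only compensate for the difference between in-degree and out-degree. We add two paths for every arc, so that \emph{every} original vertex is fed from $s$. As a result, the natural candidate for a minimum recurrent configuration is visibly stable, and it is reached from explicit configurations that are arbitrarily large on all the original vertices. Its recurrence follows at once, and the Eulerian case of MINFAS is not needed on the way.

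The other ideas are known, and we prove what we use of them. Ordering the vertices by their last firings goes back to Bj\"orner, Lov\'asz and Shor \cite{BLS91}, and is applied to feedback arc sets in \cite{BL92,KT15}. The candidate configuration is the one that Perrot and Pham attach to an acyclic arc set. Firing each vertex once in a suitable order is the idea behind the burning algorithm \cite{Dha90}.

Section 2 describes the construction and deduces that MINFAS is NP-hard on Eulerian digraphs. Section 3 proves the main theorem from the construction and two lemmas. Its last subsection, which the hardness proofs do not use, recovers the formula of \cite{PP15} that relates the two problems on every Eulerian digraph.

\section{Feedback arc sets on Eulerian digraphs}

All digraphs are finite and simple: there are no loops or parallel arcs, but opposite arcs are allowed. We write $\deg^-_G(v)$ and $\deg^+_G(v)$ for the in-degree and out-degree of $v$ in $G$. A digraph is \emph{Eulerian} if it is connected and these two numbers agree at each vertex; it is then strongly connected. Deleting a vertex $s$ together with its arcs gives the digraph $G-s$.

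Let $\fas(G)$ be the least size of a feedback arc set of $G$. In a linear order of the vertices, an arc $(u,v)$ is \emph{forward} if $u$ precedes $v$, and \emph{backward} otherwise. The backward arcs meet every cycle. Conversely, if $F$ is a feedback arc set, then a topological order of $G$ with $F$ removed has all its backward arcs in $F$. So $\fas(G)$ is the least number of backward arcs of an order. We call an order \emph{optimal} if it attains this number.

\begin{center}
\begin{tabular}{|l|}
\hline
\textbf{MINFAS problem}\\[4pt]
\textbf{Input:} A digraph $D$.\\
\textbf{Output:} The number $\fas(D)$.\\
\hline
\end{tabular}
\end{center}

This problem is NP-hard \cite{Kar72}. Its restriction to Eulerian digraphs is called EMINFAS.

Fix an instance $D=(V,E)$ of MINFAS. A vertex of out-degree $0$ lies on no cycle, so we may delete such vertices repeatedly without changing $\fas(D)$. If nothing remains then $\fas(D)=0$. We therefore assume that $V\neq\emptyset$ and
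\begin{equation}
\label{positive}
\deg^+_D(v)\geq 1\quad\text{for all } v\in V.
\end{equation}

\begin{defi}
Take a new vertex $s$ and, for each $e\in E$, two new \emph{auxiliary} vertices $a_e$ and $b_e$. The digraph $\widehat D$ is the union of the cycles
\[
s\to a_e\to u\to v\to b_e\to s,\qquad e=(u,v)\in E.
\]
\end{defi}

The digraph $\widehat D$ is simple and is computable in polynomial time. It is Eulerian, being a union of arc-disjoint cycles through $s$. Auxiliary vertices have out-degree $1$. A vertex $v\in V$ lies on one of the cycles for each arc of $D$ incident with it, so
\begin{equation}
\label{degree}
\deg^+_{\widehat D}(v)=\deg^-_D(v)+\deg^+_D(v).
\end{equation}
Once $s$ is deleted, no auxiliary vertex lies on a cycle. Hence
\begin{equation}
\label{same}
\fas(\widehat D-s)=\fas(D).
\end{equation}

These facts are all that the main theorem needs from this section. For EMINFAS we add one observation, which replaces the cut-stretch operation. The move in its proof appears, in terms of arc sets, in \cite[Section 3]{KT15}.

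\begin{lem}
\label{rotation}
If $G$ is Eulerian and $s$ is any vertex of $G$, then $\fas(G)=\deg^-_G(s)+\fas(G-s)$.
\end{lem}

\begin{proof}
Move the first vertex of an order to the end. Its in-going arcs change from backward to forward, and equally many out-going arcs change from forward to backward. The number of backward arcs is thus unchanged. By repeating this move we find an optimal order that starts with $s$. In any order that starts with $s$, the backward arcs are the arcs entering $s$ and the backward arcs of $G-s$. Minimizing over these orders gives the formula.
\end{proof}

\begin{theo}[Perrot and Pham \cite{PP15}]
EMINFAS is NP-hard.
\end{theo}

\begin{proof}
Lemma \ref{rotation} and \eqref{same} give $\fas(\widehat D)=|E|+\fas(D)$.
\end{proof}

\section{NP-hardness of the minimum recurrent configuration problem}

\subsection{Chip-firing game}

Let $G$ be a digraph with a distinguished vertex $s$, the \emph{sink}, that can be reached from every vertex. If $s$ has out-degree $0$ it is called a \emph{global sink}. A \emph{configuration} $c$ gives each vertex $v\neq s$ a number $c(v)\in\mathbb N=\{0,1,2,\dots\}$ of chips, and $|c|$ denotes their total.

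A vertex $v\neq s$ is \emph{active} when $c(v)\geq\deg^+_G(v)$. An active vertex may \emph{fire}: it loses $\deg^+_G(v)$ chips, and each of its out-neighbors other than $s$ gains one. The sink never fires, so its out-going arcs play no part in the game. We write $c\reach c'$ if a possibly empty sequence of such firings leads from $c$ to $c'$. The same sequence can be played with extra chips present, so $c\reach c'$ implies $c+d\reach c'+d$ for every configuration $d$.

\begin{defi}
A configuration $c$ is \emph{stable} if no vertex is active in it. It is \emph{accessible} if every configuration $d$ satisfies $d+d'\reach c$ for some configuration $d'$. It is \emph{recurrent} if it has both properties.
\end{defi}

Let $\minrec(G,s)$ be the least value of $|c|$ over the recurrent configurations $c$.

\begin{center}
\begin{tabular}{|l|}
\hline
\textbf{MINREC problem}\\[4pt]
\textbf{Input:} A digraph $G$ with a global sink $s$.\\
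\textbf{Output:} The number $\minrec(G,s)$.\\
\hline
\end{tabular}
\quad
\begin{tabular}{|l|}
\hline
\textbf{EMINREC problem}\\[4pt]
\textbf{Input:} An Eulerian digraph $G$, a vertex $s$.\\
\textbf{Output:} The number $\minrec(G,s)$.\\
\hline
\end{tabular}
\end{center}

\subsection{Recurrent configurations and backward arcs}

We show that $\minrec(\widehat D,s)=\fas(D)$. The lower bound holds for any digraph $G$ with sink $s$.

\begin{lem}
\label{lower}
Every recurrent configuration $c$ satisfies $|c|\geq\fas(G-s)$.
\end{lem}

\begin{proof}
Since $c$ is accessible, some firing sequence leads to $c$ from a configuration that exceeds $c$ at every vertex of $G-s$. A vertex loses chips only by firing, so all these vertices fire. Order them by the times of their last firings. If $(u,v)$ is a backward arc of $G-s$, then the last firing of $u$ sends a chip to $v$, and $v$ does not fire again. So $c(v)$ is at least the number of backward arcs entering $v$. Summing over $v$ gives $|c|\geq\fas(G-s)$.
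\end{proof}

On $\widehat D$ the bound is attained by placing one chip at the head of each backward arc of an optimal order of $D$.

\begin{lem}
\label{upper}
The digraph $\widehat D$ with sink $s$ has a recurrent configuration with $\fas(D)$ chips.
\end{lem}

\begin{proof}
Fix an optimal order of $D$, and let $r(v)$ be the number of backward arcs of $D$ entering $v$. For $k\in\mathbb N$, let $c_k$ be the configuration with no chips on the auxiliary vertices and with
\[
c_k(v)=r(v)+k\deg^+_D(v)\quad\text{for } v\in V.
\]
Then $|c_0|=\fas(D)$. By \eqref{positive} and \eqref{degree} we have $r(v)\leq\deg^-_D(v)<\deg^+_{\widehat D}(v)$, so $c_0$ is stable.

We claim that $c_k\reach c_{k-1}$ for $k\geq1$. Fire the vertices of $V$ once each, in the chosen order. When its turn comes, $v$ has received one chip along each forward arc entering it. It therefore holds $\deg^-_D(v)+k\deg^+_D(v)$ chips, and is active by \eqref{degree}. Over the whole round $v$ gains $\deg^-_D(v)$ chips and loses $\deg^-_D(v)+\deg^+_D(v)$, so it ends with $c_{k-1}(v)$. Each $a_e$ is still empty, and each $b_e$ has received one chip, which it now fires into the sink. This proves the claim.

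Now let $d$ be any configuration. Fire each auxiliary vertex until it is empty; its chips go one at a time to $V$ or to $s$. This gives $d\reach\bar d$, where $\bar d$ has chips only on $V$. By \eqref{positive}, for large $k$ the difference $d'=c_k-\bar d$ is nonnegative, and then
\[
d+d'\reach\bar d+d'=c_k\reach c_0.
\]
Hence $c_0$ is accessible.
\end{proof}

For example, let $D$ be the cycle $v_1\to v_2\to v_3\to v_1$, ordered by index. Each $v_i$ has out-degree $2$ in $\widehat D$. On $(v_1,v_2,v_3)$, the round from $c_1$ to $c_0$ reads $(2,1,1)\to(0,2,1)\to(0,0,2)\to(1,0,0)$. The remaining chip sits at the head of the backward arc $(v_3,v_1)$.

\begin{theo}[Perrot and Pham \cite{PP15}]
\label{main}
EMINREC and MINREC are both NP-hard.
\end{theo}

\begin{proof}
Lemmas \ref{lower} and \ref{upper}, with \eqref{same}, give $\minrec(\widehat D,s)=\fas(D)$. So $D\mapsto(\widehat D,s)$ is a polynomial-time reduction from MINFAS to EMINREC. Deleting the arcs that leave $s$ makes it a global sink and does not change the game, which gives a reduction to MINREC.
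\end{proof}

\subsection{The two problems on an arbitrary Eulerian digraph}

The hardness proofs are now complete. On the way to Theorem \ref{main}, Perrot and Pham obtain an equivalent form of the following formula. It too can be proved from the definitions, by letting the number $k$ in Lemma \ref{upper} vary from vertex to vertex.

\begin{prop}
For every Eulerian digraph $G$ with sink $s$,
\[
\minrec(G,s)=\fas(G-s)=\fas(G)-\deg^-_G(s).
\]
\end{prop}

\begin{proof}
By Lemmas \ref{rotation} and \ref{lower}, it is enough to find a recurrent configuration with at most $\fas(G-s)$ chips. Put $s$ in front of an optimal order of $G-s$. For $v\neq s$ let $c(v)$ be the number of backward arcs entering $v$, so that $|c|=\fas(G-s)$. For $x:V(G)\to\mathbb N$ with $x(s)=0$, set
\[
c^x(v)=c(v)+\sum_{u:\,(u,v)\in E(G)}\bigl(x(v)-x(u)\bigr)\quad\text{for } v\neq s.
\]

We claim that $c^x\reach c$ whenever $c^x$ is nonnegative. This is clear for $x=0$. Otherwise let $v$ be the earliest vertex at which $x$ is largest, and note that $v\neq s$. In the sum above every term is nonnegative, and the term of each forward arc is at least $1$. Hence $c^x(v)\geq\deg^-_G(v)=\deg^+_G(v)$, and $v$ is active. Firing $v$ has the same effect on $c^x$ as lowering $x(v)$ by $1$. The claim follows by induction on $\sum_v x(v)$.

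Next let $n=|V(G)|$ and $h(v)=n^{n-\rho(v)}$, where $\rho(v)$ is the distance from $s$ to $v$. Given $k\in\mathbb N$, take $x(v)=k\,(h(s)-h(v))$. A vertex $v\neq s$ has at most $n-1$ in-neighbors, and one of them, say $u$, has $h(u)=n\,h(v)$. Therefore
\[
c^x(v)\geq k\bigl(n\,h(v)-(n-1)h(v)\bigr)\geq k.
\]
Every configuration can thus be raised to some $c^x$ by adding chips, and so $c$ is accessible.

Finally, starting from $c$, fire active vertices as long as there are any. This process stops. Indeed, the number of chips is bounded, so if a vertex fired infinitely often then so would each of its out-neighbors other than $s$. Following a path to $s$, we would find that the sink absorbs infinitely many chips, which is impossible. The configuration at the end is stable and accessible, and it has at most $|c|$ chips.
\end{proof}

\section{Conclusion and perspectives}

The NP-hardness of MINREC on Eulerian digraphs comes down to the identity $\minrec(\widehat D,s)=\fas(D)$. Both inequalities are proved by counting one chip for each backward arc. The finer results of \cite{PP15}, such as the bijection between minimal recurrent configurations and certain maximal acyclic arc sets, are neither used nor reproved here.

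Since the reduction keeps the optimum unchanged, it also transfers hardness of approximation. A polynomial-time algorithm that estimates the optimum of EMINREC within a constant factor would do the same for MINFAS on all digraphs. This argument does not apply to EMINFAS, because $\fas(\widehat D)$ contains the additive term $|E|$. That term is the degree of the sink, and a different construction would be needed to treat Eulerian digraphs in which all degrees are bounded.

\begin{thebibliography}{9}

\bibitem{BL92}
A. Bj\"orner and L. Lov\'asz.
Chip-firing games on directed graphs.
\emph{J. Algebraic Combin.} 1 (1992), 305--328.

\bibitem{BLS91}
A. Bj\"orner, L. Lov\'asz and P. W. Shor.
Chip-firing games on graphs.
\emph{European J. Combin.} 12 (1991), 283--291.

\bibitem{Dha90}
D. Dhar.
Self-organized critical state of sandpile automaton models.
\emph{Phys. Rev. Lett.} 64 (1990), 1613--1616.

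\bibitem{Fli11}
H.-F. R. Flier.
\emph{Optimization of railway operations}.
PhD thesis, ETH Z\"urich, 2011. Cited after \cite{PP15}.

\bibitem{HLMPPW08}
A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D. B. Wilson.
Chip-firing and rotor-routing on directed graphs.
In \emph{In and Out of Equilibrium 2}, Progr. Probab. 60, Birkh\"auser, 2008, 331--364.

\bibitem{KT23}
T. K\'alm\'an and L. T\'othm\'er\'esz.
Degrees of interior polynomials and parking function enumerators.
arXiv:2304.03221.

\bibitem{Kar72}
R. M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{KT15}
V. Kiss and L. T\'othm\'er\'esz.
Chip-firing games on Eulerian digraphs and NP-hardness of computing the rank of a divisor on a graph.
\emph{Discrete Appl. Math.} 193 (2015), 48--56. arXiv:1407.6958.

\bibitem{PP15}
K. Perrot and T. V. Pham.
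Feedback arc set problem and NP-hardness of minimum recurrent configuration problem of Chip-firing game on directed graphs.
\emph{Ann. Comb.} 19 (2015), 373--396. arXiv:1303.3708.

\end{thebibliography}

\end{document}
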